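# Every Boolean function has threshold density at most 0.43·2ⁿ

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all large $n$, every function $f:\{\pm1\}^n\to\{\pm1\}$ is the sign of a real polynomial with at most $0.43\cdot2^n$ monomials. This proves a conjecture of O'Donnell and Servedio, who proposed the bound $\frac12 2^n$. We also show that the weak threshold density of almost every function is $2^n/n^{\Theta(1)}$.

## 1. Introduction

Let $N=2^n$ and $\chi_S(x)=\prod_{i\in S}x_i$. The *threshold density* $\operatorname{dns}(f)$ is the least number of monomials $\chi_S$ in a real polynomial $p$ with $f(x)p(x)>0$ for all $x\in\{\pm1\}^n$. For the *weak threshold density* $\operatorname{wdns}(f)$, one asks only that $fp\ge0$ and $p\ne0$.

### Previous results

* **All functions.** O'Donnell and Servedio [OS], improving on Gotsman, proved $\operatorname{dns}(f)\le(1-1/O(n))N$. They conjectured that $\operatorname{dns}(f)\le N/2$ for every $f$ once $n$ is large. The best previous bound I know is $0.75N$, due to Oztop [Oz]; see also [OA].
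* **Almost all functions.** Amano [Am] proved the upper bound $0.617N$. Anthony [An] recently showed that almost every function has threshold degree at most $\lceil n/2\rceil$, which gives density at most $(\frac12+o(1))N$. Counting shows that almost every function needs at least $0.11N$ monomials [Sa].
* **Weak density.** Almost every function has $\operatorname{wdns}(f)=O(N/n)$ [OS]. The previous lower bounds I know are of order $\sqrt N$, up to factors polynomial in $n$ [Sa, OS].

### New results

**Theorem 1.** For all sufficiently large $n$, every $f:\{\pm1\}^n\to\{\pm1\}$ satisfies $\operatorname{dns}(f)\le0.43\cdot2^n$.

This proves the conjecture, and it also improves the bound for almost all functions. It follows from the next theorem by taking $W_{S,x}=f(x)\chi_S(x)/\sqrt N$.

**Theorem 2.** For every $\kappa$ there is $N_0$ with the following property. Let $W$ be a real orthogonal matrix of order $N\ge N_0$ with all $|W_{ij}|\le\kappa/\sqrt N$. Then there is $z\in\mathbb R^N$ with at most $0.43N$ nonzero entries such that every entry of $W^Tz$ is positive.

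**Theorem 3.** For $n\ge4$, a uniformly random $f$ satisfies $\operatorname{wdns}(f)>2^n/(36n^3)$ with probability at least $1-4\cdot2^{-18n^2}$.

I do not determine the optimal constant in Theorem 1, which lies between $0.11$ and $0.43$. I also make no attempt to estimate $N_0$.

## 2. Chambers and the constant 1/2

The constant $\frac12$ is related to the idea that Kaibel and Remshagen [KR] use for edges of random 0/1-polytopes, following Füredi and going back to Wendel and Cover. By Farkas' lemma, signed vectors $\varepsilon_1v_1,\dots,\varepsilon_Nv_N\in\mathbb R^k$ avoid the origin in their convex hull exactly when $\varepsilon$ is the sign vector of a chamber of the arrangement $\{v_i^\perp\}$. There are at most $2\sum_{j<k}\binom{N-1}j$ chambers. For random signs and vectors in general position, this gives a threshold at $N=2k$.

Apply this to the columns of $W$, restricted to a set $\mathcal S$ of rows. A vector $z$ supported on $\mathcal S$ with $W^Tz>0$ is a point of the all-positive chamber. The chamber count explains the constant $\frac12$ in the conjecture. It also shows that any fixed set of $0.43N$ monomials represents only an $e^{-\Omega(N)}$ fraction of all functions. So the support must depend on $f$.

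We work on the convex-hull side of this correspondence. We look for a positive vector $u$ such that $Wu$ has at least $0.57N$ zero entries. In this form, Theorem 2 says that every large Hadamard matrix has $d\ge0.57N$ rows whose $N$ columns, as points of $\{\pm1\}^d$, contain the origin in the interior of their convex hull.

The signs are now arbitrary, so we put the randomness into the weights $u$ and the support. We construct them by an iteration of the type known as orthogonal approximate message passing [MP, RSF]. As in Bolthausen [Bo], we prove convergence by comparing successive iterates. Universality results for such iterations appear in [DLS, WZF, U]. We need a version for every deterministic matrix with small entries, with functions that vary from coordinate to coordinate.

Section 3 proves that version. Section 4 chooses the functions, and Section 5 completes the proof of Theorem 2. Section 6 is independent and proves Theorem 3.

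## 3. Gaussian behaviour for deterministic matrices

In this section all objects are sequences indexed by $N\to\infty$. "Bounded" means bounded by a deterministic constant independent of $N$. For matrices it refers to the operator norm $\|A\|$.

Write $|\cdot|$ for the Euclidean norm, $\|A\|_p=(\sum_{ij}|A_{ij}|^p)^{1/p}$, and $A\circ B$ for the entrywise product. For $N\times N$ matrices,
$$\|A\|_4^4\le\|A\|^2\|A\|_2^2\le N\|A\|^4.\tag{1}$$

Call a random or deterministic matrix $A$ *delocalized* if it is bounded and $\mathbb E\|A\|_4^4=o(N)$. The matrices in Theorem 2 are delocalized. Since $\|A\circ B\|_2^2\le\|A\|_4^2\|B\|_4^2$, inequality (1) gives
$$\mathbb E\|A\circ B\|_2^2=o(N)\quad\text{if $A$ is delocalized and $B$ is bounded.}\tag{2}$$
No independence is needed here.

Let $g$ be a standard Gaussian vector made of a fixed number of blocks $g^a\in\mathbb R^N$. Let $g'$ be an independent copy, and put $g_\rho=\rho g+\sqrt{1-\rho^2}\,g'$. We use the standard Gaussian covariance identity and Poincaré inequalities (see [NP, Pi]). For Lipschitz $C^1$ functions $F,H$,
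$$\operatorname{Cov}(F,H)=\int_0^1\mathbb E\langle\nabla F(g_\rho),\nabla H(g)\rangle\,d\rho,\tag{3}$$
$$\mathbb E|F-\mathbb EF|^p\le C\,\mathbb E|\nabla F|^p\qquad(p=2,4).\tag{4}$$

### Words

A *letter* is a bounded diagonal matrix $D(g)$ whose diagonal is a $C^1$ function of $g$ with bounded Jacobian. It is *nearly centred* if $\|\mathbb ED\|_2^2=o(N)$. A *word* of fixed length $k\ge0$ is a product
$$M=K_0D_1K_1\cdots D_kK_k,$$
where the $K_l$ are deterministic and delocalized and the $D_l$ are nearly centred letters. The letters may depend on each other.

**Lemma 4.** Every word is delocalized.

*Proof.* We use induction on $k$, the case $k=0$ being given. Replacing $D_l$ by $D_l-\mathbb ED_l$ changes $M$ by a bounded matrix whose $\|\cdot\|_2^2$ is $o(N)$. By (1), we may therefore assume $\mathbb ED_l=0$. Let $J_l$ be the Jacobian of the diagonal of $D_l$.

*Fluctuations.* Write $M=A_lD_lB_l$, where $A_l$ is a shorter word. The product rule gives
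$$|\nabla M_{ij}|^2\le C\sum_l\sum_y(A_l)_{iy}^2(B_l)_{yj}^2=C\sum_l\big((A_l\circ A_l)(B_l\circ B_l)\big)_{ij}.$$
The matrix $B_l\circ B_l$ has bounded row and column sums, so it is bounded. By (4) and induction,
$$\mathbb E\|M-\mathbb EM\|_4^4\le C\sum_l\mathbb E\|A_l\circ A_l\|_2^2=o(N).$$

*Mean.* Write $M=K_0D_1R$. For $l\ge2$ write $R=P_lD_lB_l$, where $P_l$ is a shorter word. Put $C_l=J_1(g_\rho)J_l(g)^T$, which is bounded. Applying (3) to $(D_1)_{ii}$ and $R_{ij}$ gives
$$\mathbb E[D_1R]=\sum_{l=2}^k\int_0^1\mathbb E\big[(C_l\circ P_l)B_l\big]\,d\rho.$$
By (2) and induction, $\|\mathbb EM\|_2^2=o(N)$. Hence $\|\mathbb EM\|_4^4=o(N)$ by (1). ∎

### Fields

A *field* is a $C^1$ vector $h(g)\in\mathbb R^N$ such that each block Jacobian $\partial h/\partial g^a$ is a sum of boundedly many terms $M\Delta$. Here $M$ is a word and $\Delta$ is a letter, not necessarily nearly centred. Permuting the coordinates of a field gives a field.

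Gaussian integration by parts gives $\operatorname{Cov}(h,g^a)=\mathbb E[\partial h/\partial g^a]$. This matrix is delocalized by Lemma 4. Thus, for any permutations $\pi=\pi_N$,
$$\sum_i|\operatorname{Cov}(h_i,g^a_{\pi(i)})|=o(N).\tag{5}$$

For random vectors $X_i,X_i'$ of fixed dimension, write $X_i\approx X_i'$ if $\sum_i\mathcal W(X_i,X'_i)^2=o(N)$, where $\mathcal W$ is the quadratic Wasserstein distance between their laws. Uniformly Lipschitz maps, which may depend on $i$, preserve this relation. It implies that the means agree up to a total squared error $o(N)$. If the variances are bounded, it also implies that the covariances agree up to a total error $o(N)$.

The next proof uses the method of second-order Poincaré inequalities [Ch, NP].

**Lemma 5.** Fix $d$. Let each of $Y^1,\dots,Y^d$ be a field or a coordinate permutation of a block of $g$. Then $(Y_i^1,\dots,Y_i^d)\approx\widehat Y_i$, where $\widehat Y_i$ is Gaussian with the same mean and covariance.

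*Proof.* Fix $\lambda\in\mathbb R^d$. Let $Y=\sum_b\lambda_b(Y^b-\mathbb EY^b)$, with Jacobian $J$, and put $\Gamma^\rho=J(g_\rho)J(g)^T$.

Expand $\Gamma^\rho$ into products and differentiate with respect to $(g,g')$. An occurrence of a letter $D$ in a product $ADB$ contributes to $\nabla\Gamma^\rho_{ii}$ a vector of squared norm at most $C\sum_yA_{iy}^2B_{yi}^2$. These bounds sum over $i$ to $C\|A\circ B^T\|_2^2$.

If the letter belongs to $J(g_\rho)$, then $A$ is a word evaluated at $g_\rho$. If it belongs to $J(g)^T$, then $B^T$ is a word. So Lemma 4, (2) and (4) give $\sum_i\operatorname{Var}\Gamma^\rho_{ii}=o(N)$, uniformly in $\rho$. The numbers $\epsilon_i=\int_0^1(\operatorname{Var}\Gamma^\rho_{ii})^{1/2}d\rho$ therefore have sum $o(N)$.

Let $\xi_i(\tau)$ be the characteristic function of $Y_i$, and let $\sigma_i^2=\operatorname{Var}Y_i$. By (3),
$$\sigma_i^2=\int_0^1\mathbb E\Gamma_{ii}^\rho\,d\rho,\qquad \xi_i'(\tau)=-\tau\int_0^1\mathbb E\big[\Gamma^\rho_{ii}e^{\sqrt{-1}\,\tau Y_i}\big]d\rho.$$
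Hence $|\xi_i'+\tau\sigma_i^2\xi_i|\le|\tau|\epsilon_i$. Integrating gives $|\xi_i(1)-e^{-\sigma_i^2/2}|\le\epsilon_i$.

So, at each fixed $\lambda$, the characteristic functions of the two centred laws agree on average over $i$ in the limit. By (4), these laws have bounded fourth moments, so they lie in a fixed $\mathcal W$-compact set. On that set, $\mathcal W$ is bounded and uniformly equivalent to the metric $\sum_l2^{-l}|\hat\mu(\lambda_l)-\hat\nu(\lambda_l)|$, where $(\lambda_l)$ is dense in $\mathbb R^d$. The lemma follows. ∎

### One step of the iteration

For fixed $v>0$, call a field $h$ *$v$-standard* if
$$|\mathbb Eh|^2=o(N),\qquad\|\operatorname{Cov}(h)-vI\|_2^2=o(N).$$

A *rule* is a $C^2$ function of $(x,\omega)\in\mathbb R\times\mathbb R^3$ with bounded first and second derivatives. In a family of rules, the bounds must be uniform. A prime denotes $\partial/\partial x$. Throughout, $G\in\mathbb R$ and $\omega\in\mathbb R^3$ are independent standard Gaussians.

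Let $\omega_i\in\mathbb R^3$ consist of the $i$th coordinates of three fixed blocks of $g$. For rules $\phi_1,\dots,\phi_N$, write $\phi(h)=(\phi_i(h_i,\omega_i))_i$. The field $h$ may depend on these three blocks.

**Proposition 6.** Fix $v,w,L>0$. Suppose that, evaluated at $(\sqrt v\,G,\omega)$, every $\phi_i$ satisfies
$$\mathbb E\phi_i=0,\qquad\mathbb E\phi_i'=0,\qquad\mathbb E\phi_i^2=w,\qquad\mathbb E(\phi_i')^2\le L.$$
Let $W$ be deterministic, orthogonal and delocalized. Let $h,\tilde h$ be $v$-standard fields. Then:

(a) $W\phi(h)$ is a $w$-standard field.

(b) $\mathbb E|\phi(h)-\phi(\tilde h)|^2\le L\,\mathbb E|h-\tilde h|^2+o(N)$.

*Proof.* (a) Put $y=\phi(h)$ and $D=\operatorname{diag}(\phi_i'(h_i,\omega_i))$. By Lemma 5 and (5), $(h_i,\omega_i)\approx(\sqrt v\,G,\omega)$. Hence $D$ is a nearly centred letter, and
$$|\mathbb Ey|^2=o(N),\qquad\sum_i(\operatorname{Var}y_i-w)^2=o(N).$$
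The chain rule gives $\partial y/\partial g^a=D\,\partial h/\partial g^a+\Delta_a$ for a letter $\Delta_a$. Consequently,
$$Ky\text{ is a field for every deterministic delocalized }K.\tag{6}$$

By (4), $\operatorname{Cov}(y)$ is bounded. Now let $K$ be its off-diagonal part, which is also bounded. Since $W$ is orthogonal, it remains only to prove $\|K\|_2^2=o(N)$.

We first show that $K$ is delocalized. Let $\pi$ be a permutation. Over the indices with $\pi(i)\ne i$, the vector $(h_i,\omega_i,h_{\pi(i)},\omega_{\pi(i)})$ is $\approx$ two independent copies of $(\sqrt v\,G,\omega)$. This follows from Lemma 5, (5) and the standardness of $h$. Therefore
$$\sum_i|K_{i,\pi(i)}|=o(N).$$
This holds for every sequence of permutations, so it holds uniformly in $\pi$.

Fix $\delta>0$. The graph of pairs with $|K_{ij}|>\delta$ has maximum degree at most $\|K\|^2/\delta^2$. It is thus a union of $O_\delta(1)$ matchings. Each matching has $o(N)$ edges by the last display. So $\|K\|_4^4\le C\delta^2N+o(N)$. As $\delta$ is arbitrary, $K$ is delocalized.

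By (6), $Ky$ is now a field. Also,
$$\|K\|_2^2=\sum_i\operatorname{Cov}\big(\phi_i(h_i,\omega_i),(Ky)_i\big).$$
By Lemma 5, we may replace $(h_i,\omega_i,(Ky)_i)$ by a Gaussian vector $(X_i,\Omega_i,Y_i)$ with the same mean and covariance, at total cost $o(N)$. Gaussian integration by parts turns the $i$th term into
$$\operatorname{Cov}(X_i,Y_i)\,\mathbb E\phi_i'(X_i,\Omega_i)+\big\langle\operatorname{Cov}(\Omega_i,Y_i),\,\mathbb E\nabla_\omega\phi_i(X_i,\Omega_i)\big\rangle.$$
The first terms sum to $o(N)$ because $(X_i,\Omega_i)\approx(\sqrt v\,G,\omega)$. The second terms sum to $o(N)$ by (5), applied to $Ky$. This proves (a).

(b) Lemma 5, (5) and standardness give $(h_i,\tilde h_i,\omega_i)\approx(X_i,\tilde X_i,\omega)$. Here $(X_i,\tilde X_i)$ is a centred Gaussian pair, independent of $\omega$, with both variances $v$ and some correlation $\rho_i$.

Expand $\phi_i(\sqrt v\,x,\omega)$ in orthonormal Hermite polynomials of $x$, with coefficients $a_k(\omega)$. Since $1-\rho^k\le k(1-\rho)$ on $[-1,1]$,
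$$\begin{aligned}\mathbb E\big(\phi_i(X_i,\omega)-\phi_i(\tilde X_i,\omega)\big)^2&=2\sum_k(1-\rho_i^k)\,\mathbb Ea_k^2\\&\le2(1-\rho_i)\,v\,\mathbb E(\phi_i')^2\le L\,\mathbb E(X_i-\tilde X_i)^2.\end{aligned}$$
Summing over $i$ proves (b). ∎

## 4. A positive rule and sparse rules

Fix positive constants $s,m,V$ by
$$s^2=0.563,\qquad m^2=0.574,\qquad V=1+s^2=1.563.$$

**Proposition 7.** There are $\gamma>0$, a rule $U\ge\gamma$, and a family of rules $(Z_c)_{c\in\mathbb R}$ with the following properties. At $(sG,\omega)$,
$$\mathbb EU=m,\qquad\mathbb EU'=1,\qquad\operatorname{Var}U=V,\qquad\mathbb E(U')^2\le1.45.$$
At $(G,\omega)$,
$$\mathbb EZ_c=c,\qquad\mathbb EZ_c'=1,\qquad\operatorname{Var}Z_c=V,\qquad\mathbb E(Z_c')^2\le3.21,$$
$$\Pr(Z_c\ne0)\le0.326+0.18c^2.$$

*Proof.* All numerical values below come from the following formulas, in which $T(a)=\Pr(G>a)$:
$$T_1(a):=\mathbb E(G-a)_+=\frac{e^{-a^2/2}}{\sqrt{2\pi}}-aT(a),\qquad T_2(a):=\mathbb E(G-a)_+^2=T(a)-aT_1(a),$$
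$$\mathbb E(G-a)_+(G-b)_+=T_2(b)+(b-a)T_1(b)\qquad(a\le b).$$

**Step 1: adding variance.** For every $\eta>0$ there is a smooth compactly supported function $\zeta_\eta\ge-\eta$ with
$$\mathbb E\zeta_\eta(G)=0,\qquad\mathbb E\zeta_\eta(G)^2=1,\qquad\Pr(\zeta_\eta(G)\ne0)\le\eta.$$
To construct it, fix a bump $b_0\ge0$ of Gaussian mean $1$ whose support has probability at most $\eta/2$. Take a very narrow bump $b_1\ge0$ with disjoint support and $\mathbb Eb_1^2=1$. Its mean can be made arbitrarily small. Normalize $b_1-(\mathbb Eb_1)b_0$ to have variance $1$.

**Step 2: the rule $U$.** For $\psi(x)=(x+\frac12)_+$ we have, to five decimals,
$$\mathbb E\psi=0.69780,\qquad\mathbb E\psi'=\mathbb E(\psi')^2=0.69146,\qquad\mathbb E\psi^2=1.04036.$$
So $U_0(x)=s\psi(x/s)/\mathbb E\psi'$ satisfies, at $sG$,
$$\mathbb EU_0'=1,\qquad(\mathbb EU_0)^2<0.5735,\qquad\operatorname{Var}U_0<0.66,\qquad\mathbb E(U_0')^2<1.447.$$
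These statements persist when $\psi$ is replaced by a sufficiently close nonnegative mollification. Make that replacement, and put $2\gamma=m-\mathbb EU_0>0$. With $\eta=\gamma/\sqrt V$, take
$$U=U_0(x)+2\gamma+\sqrt{V-\operatorname{Var}U_0}\;\zeta_\eta(\omega_3).$$

**Step 3: seven sparse rules, before smoothing.** Given $\psi$ and $q$, let
$$Z=\frac{B\,\psi(G)}{q\,\mathbb E\psi'},$$
where $B$ is an independent Bernoulli variable of mean $q$. Then $\mathbb EZ'=1$, and
$$\mathbb EZ=\frac{\mathbb E\psi}{\mathbb E\psi'},\quad\mathbb EZ^2=\frac{\mathbb E\psi^2}{q(\mathbb E\psi')^2},\quad\mathbb E(Z')^2=\frac{\mathbb E(\psi')^2}{q(\mathbb E\psi')^2},\quad\Pr(Z\ne0)=q\Pr(\psi\ne0).$$
We use the following functions. The moments are accurate to $2\cdot10^{-5}$.

| $j$ | $\psi_j(x)$ | $\mathbb E\psi$ | $\mathbb E\psi'$ | $\mathbb E\psi^2$ | $\mathbb E(\psi')^2$ |
|---|---|---|---|---|---|
| 1 | $(x-1)_+-(-x-1)_+$ | 0 | .31731 | .15068 | .31731 |
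| 2 | $(x-.6)_+-(-x-1.5)_+$ | .13937 | .34106 | .19590 | .34106 |
| 3 | $(x-.1)_+-.4(x-.5)_+$ | .27182 | .33676 | .22761 | .26271 |
| 4 | $(x+.3)_+-.8(x-.1)_+$ | .28601 | .24977 | .15527 | .17615 |
| 5 | $(x+.7)_+-.8(x+.3)_+$ | .38947 | .26371 | .22890 | .16484 |
| 6 | $x+1.85$ | 1.85 | 1 | 4.4225 | 1 |
| 7 | $x+2$ | 2 | 1 | 5 | 1 |

The next table gives $q_j$ and the resulting quantities. The means $\mu_j=\mathbb EZ$ are rounded, and the last three columns are upper bounds.

| $j$ | $q_j$ | $\mu_j$ | $\operatorname{Var}Z$ | $\mathbb E(Z')^2$ | $\Pr(Z\ne0)$ |
|---|---|---|---|---|---|
| 1 | 1 | 0 | 1.50 | 3.16 | .3174 |
| 2 | 1 | .409 | 1.52 | 2.94 | .342 |
| 3 | .93 | .807 | 1.51 | 2.50 | .429 |
| 4 | .89 | 1.145 | 1.49 | 3.18 | .551 |
| 5 | .9 | 1.477 | 1.48 | 2.64 | .683 |
| 6 | .9 | 1.85 | 1.50 | 1.12 | .9 |
| 7 | 1 | 2 | 1 | 1 | 1 |

Every row satisfies
$$\operatorname{Var}Z\le1.52,\qquad\mathbb E(Z')^2\le3.2,\qquad\Pr(Z\ne0)\le0.318+0.18\mu_j^2.$$
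Consecutive means differ by less than $0.41$.

**Step 4: interpolation.** For $c\in[0,2]$, choose an independent random row $J$, supported on two consecutive rows, with $\mathbb E\mu_J=c$. Then $\operatorname{Var}\mu_J\le0.41^2/4<0.0421$. The resulting mixture has $\mathbb EZ=c$ and $\mathbb EZ'=1$, and
$$\operatorname{Var}Z\le1.5621<V,\qquad\mathbb E(Z')^2\le3.2,\qquad\Pr(Z\ne0)\le0.3256+0.18c^2.\tag{7}$$
It can be written as
$$Z(x,\omega)=\sum_j\mathbf 1_{I_j}(\omega_1)\frac{\psi_j(x)}{q_j\mathbb E\psi_j'},$$
where the $I_j$ are disjoint intervals of Gaussian measure $q_j\Pr(J=j)$.

**Step 5: smoothing.** Let $\delta>0$. Replace $\mathbf 1_{I_j}$ by a smooth function between $0$ and $\mathbf 1_{I_j}$ that differs from it only within distance $\delta$ of the endpoints. Its first two derivatives can be bounded in terms of $\delta$ alone.

Replace $\psi_j$ by a smooth compactly supported function within distance $\delta$ in the norm $(\mathbb E\psi^2+\mathbb E(\psi')^2)^{1/2}$. For $j\le5$, choose it to vanish on the interval where $\psi_j$ vanishes.

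These changes do not increase $\Pr(Z\ne0)$. As $\delta\to0$, they change $Z$ and $Z'$ by $o(1)$ in $L^2$, uniformly in $c\in[0,2]$.

Fix a smooth bump $b$ of Gaussian mean $1$ whose support has probability at most $10^{-4}$. Add $b(\omega_2)(\alpha+\beta\sin x)$ to restore $\mathbb EZ=c$ and $\mathbb EZ'=1$. Since $\mathbb E\sin G=0$ and $\mathbb E\cos G>0$, this is possible with $\alpha,\beta=o(1)$, uniformly in $c$.

For a small fixed $\delta$, we still have $\operatorname{Var}Z<V$ and $\mathbb E(Z')^2\le3.21$. Finally add $\sqrt{V-\operatorname{Var}Z}\,\zeta_\eta(\omega_3)$ with $\eta=10^{-4}$. By (7), the result is a suitable $Z_c$.

For $c>2$, take $Z_c=c+x+s\zeta_\eta(\omega_3)$. The required probability bound then exceeds $1$. For $c<0$, take $Z_c(x,\omega)=-Z_{-c}(-x,\omega)$. All derivative bounds are uniform in $c$. ∎

## 5. Proof of Theorem 2

It suffices to consider an arbitrary sequence of matrices $W$ as in the theorem, with $N\to\infty$, and prove the conclusion for all its sufficiently large members.

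### An approximate solution

**Lemma 8.** Let $\varepsilon>0$, and let $\gamma$ be as in Proposition 7. For large $N$ there are $u,\bar z\in\mathbb R^N$ with
$$\min_iu_i\ge\gamma,\qquad|\operatorname{supp}\bar z|\le0.4295N,\qquad|Wu-\bar z|\le\varepsilon\sqrt N.$$

*Proof.* Put $c=mW\mathbf 1$, so that $|c|^2=0.574N$. Define
$$\phi^0_i(x,\omega)=U(x,\omega)-m-x,\qquad\phi^1_i(x,\omega)=Z_{c_i}(x,\omega)-c_i-x.$$
Gaussian integration by parts gives $\operatorname{Cov}(U,sG)=s^2$ and $\operatorname{Cov}(Z_{c_i},G)=1$. So the hypotheses of Proposition 6 hold with
$$(v,w,L)=(s^2,1,0.45)\ \text{ for }\phi^0,\qquad(v,w,L)=(1,s^2,2.21)\ \text{ for }\phi^1.$$

Use seven Gaussian blocks. One is $g^0$, three supply the variables $\omega_i^0$ for $\phi^0$, and three supply the variables $\omega^1_i$ for $\phi^1$. The same blocks are used at every step. Define
$$h^0=sW^Tg^0,\qquad h^{t+1}=\begin{cases}W\phi^0(h^t),&t\text{ even},\\W^T\phi^1(h^t),&t\text{ odd}.\end{cases}$$
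By Proposition 6(a), for each fixed $t$, the vector $h^t$ is an $s^2$-standard field if $t$ is even and a $1$-standard field if $t$ is odd.

Let $e_t=\limsup_NN^{-1}\mathbb E|h^{t+2}-h^t|^2$, which is finite. Two applications of Proposition 6(b) give
$$e_{t+2}\le0.45\cdot2.21\,e_t=0.9945\,e_t.$$
Hence $e_t\to0$.

For even $t\ge2$, put $u_i=U(h_i^t,\omega_i^0)$ and $z_i=Z_{c_i}(h_i^{t-1},\omega_i^1)$. Then $u_i\ge\gamma$, and
$$Wu=W\big(m\mathbf 1+h^t+\phi^0(h^t)\big)=c+Wh^t+h^{t+1},$$
$$z=c+h^{t-1}+\phi^1(h^{t-1})=c+h^{t-1}+Wh^t.$$
Thus $Wu-z=h^{t+1}-h^{t-1}$.

Fix $\theta>0$. Obtain $\bar z$ from $z$ by setting to zero all entries of absolute value below $\theta$. The Lipschitz function $\min(1,|x|/\theta)$ lies between $\mathbf 1_{|x|\ge\theta}$ and $\mathbf 1_{x\ne0}$. Since $z_i\approx Z_{c_i}(G,\omega)$,
$$\mathbb E|\operatorname{supp}\bar z|\le\sum_i(0.326+0.18c_i^2)+o(N)=(0.42932+o(1))N.$$
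By Markov's inequality, $|\operatorname{supp}\bar z|\le0.4295N$ with probability greater than $10^{-4}$ for large $N$. Moreover,
$$\mathbb E|Wu-\bar z|^2\le(2e_{t-1}+2\theta^2+o(1))N.$$
Choose $t$ and $\theta$, independently of $N$, so that $2e_{t-1}+2\theta^2<10^{-4}\varepsilon^2$. Then $|Wu-\bar z|>\varepsilon\sqrt N$ has probability less than $10^{-4}$ for large $N$. Some outcome therefore has all the required properties. ∎

### Correcting every sign

We use Spencer's theorem [Sp]: if $r\le N$ and $v_1,\dots,v_r\in[-1,1]^N$, then there are signs $\sigma_i$ with $\|\sum_i\sigma_iv_i\|_\infty\le C\sqrt N$, where $C$ is absolute. The next lemma is the standard halving argument of discrepancy theory.

**Lemma 9.** For every $\delta\in(0,1)$ and $a\in\mathbb R^N$, there is $a'$ with at most $\delta N$ nonzero entries such that
$$\|W^T(a-a')\|_\infty\le C_\delta\,\kappa\,|a|/\sqrt N.$$

*Proof.* Suppose that $a$ has $r>\delta N$ nonzero entries. Let $I$ index the $\lceil r/2\rceil$ smallest of them in absolute value. Each has absolute value at most $|a|\sqrt{2/(\delta N)}$. Let $W_i$ be the $i$th row of $W$. Spencer's theorem gives signs with
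$$\Big\|\sum_{i\in I}\sigma_ia_iW_i\Big\|_\infty\le C\kappa|a|\sqrt{2/(\delta N)}.$$
After negating all signs if necessary, at least half are $-1$. Replace $a_i$ by $(1+\sigma_i)a_i$ for $i\in I$.

The new support has size at most $3r/4$, the norm at most doubles, and $W^Ta$ changes by the displayed sum. After at most $\lceil\log_{4/3}(1/\delta)\rceil$ such steps, the support has size at most $\delta N$. Adding the errors proves the lemma. ∎

Take $\delta=0.0005$, and choose $\varepsilon$ with $C_\delta\kappa\varepsilon<\gamma$. Obtain $u,\bar z$ from Lemma 8, and apply Lemma 9 to $a=Wu-\bar z$. The vector $\bar z+a'$ has at most $0.43N$ nonzero entries. Every entry of
$$W^T(\bar z+a')=u-W^T(a-a')$$
is at least $\gamma-C_\delta\kappa\varepsilon>0$. This proves Theorems 2 and 1. ∎

## 6. Proof of Theorem 3

As in Section 2, we compare a count of sign patterns with random signs. A weak representation may vanish at most points, so we count only the signs of its largest values. We describe those values by random sampling of monomials, as in the work of Maurey and of Bruck and Smolensky [BS].

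Put $k=N/(36n^3)$. Suppose that $p\ne0$ has at most $k$ monomials and that $fp\ge0$. Normalize it so that $\sum_xp(x)^2=N$. By Parseval and Cauchy–Schwarz, the sum $A$ of the absolute values of its coefficients is at most $\sqrt k$.

Let $a_1\ge\dots\ge a_N$ be the values of $|p|$. Since $\sum_{j\le N}1/j\le n$, some $j$ satisfies $a_j^2\ge N/(nj)$. As $a_j^2\le A^2\le k$, we have $j\ge36n^2$.

Set $r=\lceil2j/(9n)\rceil=\lceil8kn^2j/N\rceil$. Sample $r$ monomials of $p$ independently, with probabilities proportional to the absolute values of their coefficients. Let $P$ be their sum, each taken with the sign of its coefficient. Then $(A/r)P$ has mean $p$. Hoeffding's inequality gives, for each $x$,
$$\Pr\big(|(A/r)P(x)-p(x)|\ge a_j/2\big)\le2e^{-ra_j^2/(8k)}\le2e^{-n}.$$
Since $2Ne^{-n}<1$, some choice of $P$ has error less than $a_j/2$ at every point.

For this $P$, at least $j$ points satisfy $|(A/r)P(x)|>a_j/2$. At every such point, $p$ is nonzero and has the sign of $P$. Hence $fP>0$ at the $j$ points where $|P|$ is largest, with ties broken by a fixed order.

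For fixed $j$ and $P$, a random $f$ has this property with probability at most $2^{-j}$. There are at most $(2N)^r$ sums of $r$ signed monomials, and
$$\log_2(2N)^r=(n+1)r\le\frac{4j}9+2n\le\frac j2.$$
Therefore
$$\Pr\big(\operatorname{wdns}(f)\le k\big)\le\sum_{j\ge36n^2}2^{-j/2}\le4\cdot2^{-18n^2}.\qquad∎$$

Together with the upper bound of [OS], this gives $\operatorname{wdns}(f)=2^n/n^{\Theta(1)}$ for almost every $f$.

## References

* [Am] K. Amano, New upper bounds on the average PTF density of Boolean functions, ISAAC 2010.
* [An] M. Anthony, Almost every Boolean function has central threshold degree, arXiv:2610.15057.
* [Bo] E. Bolthausen, An iterative construction of solutions of the TAP equations for the Sherrington–Kirkpatrick model, *Comm. Math. Phys.* 325 (2014).
* [BS] J. Bruck and R. Smolensky, Polynomial threshold functions, AC⁰ functions, and spectral norms, *SIAM J. Comput.* 21 (1992).
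* [Ch] S. Chatterjee, Fluctuations of eigenvalues and second order Poincaré inequalities, *Probab. Theory Related Fields* 143 (2009).
* [DLS] R. Dudeja, Y. M. Lu and S. Sen, Universality of approximate message passing with semirandom matrices, *Ann. Probab.* 51 (2023).
* [KR] V. Kaibel and A. Remshagen, On the graph-density of random 0/1-polytopes, RANDOM 2003.
* [MP] J. Ma and L. Ping, Orthogonal AMP, *IEEE Access* 5 (2017).
* [NP] I. Nourdin and G. Peccati, *Normal Approximations with Malliavin Calculus*, Cambridge University Press, 2012.
* [OA] E. Oztop and M. Asada, On the weight and density bounds of polynomial threshold functions, arXiv:2007.02509.
* [OS] R. O'Donnell and R. A. Servedio, Extremal properties of polynomial threshold functions, CCC 2003; *J. Comput. System Sci.* 74 (2008), 298–312.
* [Oz] E. Oztop, An upper bound on the minimum number of monomials required to separate dichotomies of $\{-1,1\}^n$, *Neural Computation* 18 (2006).
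* [Pi] G. Pisier, Probabilistic methods in the geometry of Banach spaces, Lecture Notes in Math. 1206, 1986.
* [RSF] S. Rangan, P. Schniter and A. K. Fletcher, Vector approximate message passing, *IEEE Trans. Inform. Theory* 65 (2019).
* [Sa] M. Saks, Slicing the hypercube, *Surveys in Combinatorics*, 1993.
* [Sp] J. Spencer, Six standard deviations suffice, *Trans. Amer. Math. Soc.* 289 (1985).
* [U] Universality of first-order methods on random and deterministic matrices, arXiv:2604.11729.
* [WZF] T. Wang, X. Zhong and Z. Fan, Universality of approximate message passing algorithms and tensor networks, *Ann. Appl. Probab.* 34 (2024).
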